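\documentclass{article}
\usepackage[margin=0.8in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\Q}{\mathbf{Q}}
\newcommand{\F}{\mathbf{F}}
\newcommand{\T}{\mathbf{T}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cO}{\mathcal{O}}

\title{Quadratic Chabauty by Hand for the Atkin--Lehner Quotient $X_0^+(137)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Ad\v{z}aga, Arul, Beneish, Chen, Chidambaram, Keller and Wen determined by computer the rational points on the sixteen curves $X_0^+(N)$ of prime level and genus four, five or six. We give a simpler proof for one of these curves, $X_0^+(137)$, which carries an exceptional point. We do not obtain a simpler proof for the other fifteen. Our tool is a congruence satisfied by any two rational points in the same residue disk. Its local term is computed with the Cartier operator, and for $N=137$ the argument ends in linear algebra over $\F_5$ that can be checked by hand.

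\emph{Keywords:} Rational points; modular curves; Cartier operator

\emph{2020 Mathematics subject classification:} 14G05 (primary); 11G18; 11G30
\end{abstract}

\section{Introduction}

Let $N$ be a prime and let $X_0^+(N)=X_0(N)/w_N$. A rational point of this curve is called \emph{exceptional} if it is neither the cusp nor a CM point. Galbraith \cite{Gal} found exceptional points in genus $4$, at the levels $137$ and $311$. Assaf, Hashimoto and Shnidman \cite{AHS} have since given geometric explanations for both.

The prime levels of genus $4$, $5$ and $6$ are, respectively,
\[
\{137,173,199,251,311\},\qquad\{157,181,227,263\},\qquad\{163,197,211,223,269,271,359\}.
\]
The main theorem of \cite{AABCCKW} says that $137$ and $311$ are the only ones among them with exceptional points. Its proof runs the quadratic Chabauty algorithm of \cite{BD,BDMTV} on plane models. That algorithm rests on Nekov\'a\v{r}'s heights and on computing Frobenius structures and iterated Coleman integrals.

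\textbf{This paper falls short of reproving that theorem.} We prove the following case of it.

\begin{theorem}\label{main}
The curve $X_0^+(137)$ has exactly nine rational points: the cusp, the CM points of discriminants $-4,-7,-8,-11,-16,-19,-28$, and Galbraith's exceptional point.
\end{theorem}

The proof uses no $p$-adic Hodge theory, no integration between residue disks, and no computer. We take from \cite{Gal} the cusp forms, the model, and the nine points with their modular interpretation. We also use standard theorems on Heegner points and Jacobi forms, stated where they are needed.

Our criterion is proved for a general prime level, but it only treats disks that already contain a known rational point. It therefore needs a prime $p$ at which the known points cover $X_0^+(N)(\F_p)$, and even then it can be inconclusive. For $N=199$ and $N=251$, an attempt with $p=3$ left one class modulo $9$ undecided in each case. We claim nothing for these or the other remaining levels.

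The identity behind the criterion is due to Balakrishnan and Dogra \cite{BD}. The closest earlier work is that of Edixhoven and Lido \cite{EL}, who recast quadratic Chabauty in terms of the Poincar\'e biextension and showed that calculations modulo $p^2$ can suffice; see \cite{HLLMP} for a modular version. Proposition~\ref{crit} is a variant of their criterion. Jaswal \cite{Jas} also compares two points of one disk. He avoids the local term by choosing primes at which our hypothesis (H2) fails, whereas we evaluate it. The map $\beta$ below is essentially the Mazur--Tate height \cite{MT1} modulo $p^2$. The functions $\zeta_i$ are modelled on the $p$-adic sigma function \cite{MT2} and on Voloch's zeta function \cite{Vol}. Heegner divisors are used to describe the classes $D_Z$ by Dogra and Le Fourn \cite{DL}. What we add is the formula of Proposition~\ref{local} and the resulting calculation.

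Section~\ref{theory} proves the congruence, and Section~\ref{strategy} shows how to compute its local term. Section~\ref{heegner} finds the divisor classes needed at level $137$. Section~\ref{data} contains the tables and the proof of Theorem~\ref{main}.

\section{Quadratic Chabauty modulo $p$: theory}\label{theory}

Let $X=X_0^+(N)$ have genus $g\ge2$, cusp $O$ and Jacobian $J$. Write $[D]$ for the class of $D-(\deg D)O$. The Hecke algebra $\T\subset\operatorname{End}J$ consists of self-dual endomorphisms, and traces are taken on regular differentials. The curve has a regular semistable model $\cX/\Z$ with geometrically integral fibres \cite[Lemma 5.2]{BDMTV}.

Fix an odd prime $p\ne N$, and put $\Omega=\mathrm H^0(X_{\F_p},\Omega^1)$ and $V=\Omega^\vee$. We assume:
\begin{itemize}
\item[(H1)] $J_{\F_p}$ is ordinary, and $n=\#J(\F_p)$ is prime to $p$.
\item[(H2)] The map $\lambda=p^{-1}\log\colon J(\Q)/pJ(\Q)\to V$ is bijective.
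\end{itemize}
By (H1), the map $\lambda$ is well defined and $J(\Q)$ has no $p$-torsion.

For each $b\in X(\F_p)$ choose a local parameter $t$ over $\Z_p$. If a meromorphic differential modulo $p$ has expansion $\omega=\sum w_jt^j\,dt$ at $b$, put $\omega[b]=w_0$. Let $v_b\in V$ be the functional $\omega\mapsto\omega[b]$. For $P$ in the disk of $b$, put $s(P)=t(P)/p\bmod p$. Since $p$ is odd, termwise integration gives
\begin{equation}\label{tiny}
\frac1{t(P)-t(Q)}\int_Q^P\omega\equiv\omega[b]\pmod p
\end{equation}
for $\omega\in\Z_p[[t]]\,dt$ and distinct $\Q_p$-points $P,Q$ of the disk. For rational points it follows that
\begin{equation}\label{lam}
\lambda([P]-[Q])=(s(P)-s(Q))\,v_b.
\end{equation}

Let $M$ be a line bundle of degree zero on $\cX$. Modulo $p$ its $n$th power is trivial. Let $\nabla^0$ be the unique connection on $M_{\F_p}$ inducing the trivial connection on that power. For a local generator $m$, the form $\nabla^0m/m$ has the shape $df/(nf)$, so it is fixed by the Cartier operator. If $m$ generates $M$ near $b$ and $P\in X(\Q)$ reduces to $b$, let $m(P)\in\Z_p^\times/\{\pm1\}$ be the coordinate of $P^*m$ in a basis of $P^*M\cong\Z$.

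\begin{lemma}\label{beta}
There is a $\T$-linear map $\beta\colon J(\Q)\to\Omega$ such that, for all $M,m,b$ as above and all distinct rational points $P,Q$ reducing to $b$,
\[
\frac{\log(m(P)/m(Q))}{t(P)-t(Q)}\equiv\frac{\nabla^0m}{m}[b]+\beta(M)[b]\pmod p.
\]
\end{lemma}

\begin{proof}
The N\'eron model $\mathcal J$ has connected fibres, so the Poincar\'e biextension extends over $\Z$ (see \cite{MT1,EL}). Hence $M$ determines an extension $G$ of $\mathcal J$ by $\mathbf G_m$, whose pullback to the smooth locus of $\cX$ is the torsor of generators of $M$. As $\operatorname{Pic}\Z=0$, we have $G(\Z)/\{\pm1\}=J(\Q)$.

By (H2), the $\Z_p$-span of $p^{-1}\log G(\Z)$ is a complement to $\operatorname{Lie}\mathbf G_m$ in $\operatorname{Lie}G_{\Z_p}$. So there is a unique invariant differential $\varpi$ on $G_{\Z_p}$ that restricts to $du/u$ on $\mathbf G_m$ and kills $\log G(\Z)$. Modulo $p$, the character $u^n$ extends uniquely to a character $\chi$ of $G$. Define
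\[
\beta(M)=\varpi-\frac{d\chi}{n\chi}\in\Omega.
\]
By uniqueness, both terms are compatible with Baer sums and with pullback by endomorphisms. Thus $\beta$ is $\T$-linear.

View $m$ as a map from the disk to $G$. Its value at $P$ is $m(P)$ times a point of $G(\Z)$, and likewise at $Q$. Therefore $\int_Q^Pm^*\varpi=\log(m(P)/m(Q))$. Since $m^*\varpi\equiv\nabla^0m/m+\beta(M)$, the claim follows from \eqref{tiny}.
\end{proof}

For $Z\in\T$, let $\cL_Z$ be the line bundle on $X\times X$ whose restrictions to $X\times\{P\}$ and $\{P\}\times X$ have class $Z[P]$ for all $P$. Its restriction to the diagonal $\Delta$ has degree $-2\operatorname{tr}Z$, by the Lefschetz formula. Put $D_Z=[\cL_Z|_\Delta]$, which is additive in $Z$.

Suppose that $\operatorname{tr}Z=0$. Extend $\cL_Z$ to the square of the smooth locus of $\cX$, and choose a generator $e$ near $(b,b)$. Modulo $p$ define
\[
\xi_Z(b)=\frac{\nabla^0\bar m}{\bar m}[b],\qquad\text{where }\ \bar m(z)=e(z,b)\otimes e(b,z)\otimes e(z,z)^{-1}.
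\]
Changing $e$ multiplies $\bar m$ by a unit with derivative zero at $b$, so $\xi_Z(b)$ is well defined. Put $\alpha=\beta\circ\lambda^{-1}\colon V\to\Omega$.

\begin{proposition}\label{crit}
Suppose that $\operatorname{tr}Z=0$ and that the disk of $b$ contains a rational point $P_0$ with $t(P_0)=0$. Put
\[
A_Z=(Z\alpha(v_b))[b],\qquad B_Z=\xi_Z(b)+\beta(2Z[P_0]-D_Z)[b].
\]
Then any two distinct rational points $P,Q$ of this disk satisfy
\[
B_Z+(s(P)+s(Q))A_Z=0.
\]
\end{proposition}

\begin{proof}
Let $M$ be the line bundle with fibre $\cL_Z(z,P)\otimes\cL_Z(Q,z)\otimes\cL_Z(z,z)^{-1}$ at $z$. It extends from the smooth locus to the regular scheme $\cX$, has degree zero, and has class $Z[P]+Z[Q]-D_Z$. Take $m(z)=e(z,P)\otimes e(Q,z)\otimes e(z,z)^{-1}$.

Cancellation identifies both $P^*M$ and $Q^*M$ with $\cL_Z(Q,P)$ over $\Z$, and identifies both values of $m$ with $e(Q,P)$. Hence $m(P)=m(Q)$, and Lemma~\ref{beta} gives
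\[
\xi_Z(b)+\beta(Z[P]+Z[Q]-D_Z)[b]=0.
\]
By \eqref{lam} we have $\beta([P])=\beta([P_0])+s(P)\alpha(v_b)$, and similarly for $Q$.
\end{proof}

\section{Strategy for the local term}\label{strategy}

In this section we work over $\F_p$. Suppose we have points $b_1,\dots,b_g\in X(\F_p)$ for which the $v_{b_i}$ form a basis of $V$, and a further point $o\in X(\F_p)$. Let $\omega_1,\dots,\omega_g\in\Omega$ be the dual basis.

The Cartier operator $C$ satisfies $(C\omega)[b]=w_{p-1}$. Call the vector of values of $w_{p-1}-w_0$ at $b_1,\dots,b_g$ the \emph{defect} of $\omega$. Since $\det(1-C\mid\Omega)\equiv\#J(\F_p)$, hypothesis (H1) says exactly that $C$ and $C-1$ are bijective on $\Omega$. So the following differentials exist and are unique.
\begin{itemize}
\item For $b\in X(\F_p)$, the form $\kappa_b$ has at most simple poles, residue divisor $b-o$, and defect zero. It equals $\nabla^0(1)$ for the bundle $\cO(b-o)$.
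\item The form $\eta_i$ has polar part $dt/t^2$ at $b_i$, no other pole, and $w_{p-1}=0$ at $b_1,\dots,b_g$.
\end{itemize}
At each $b\in X(\F_p)$ define the truncated Laurent series
\begin{equation}\label{zeta}
\zeta_i=\kappa_b[b_i]+\int\eta_i+O(t^p),
\end{equation}
where the primitive is taken termwise, without constant term.

\begin{proposition}\label{local}
Let $\operatorname{tr}Z=0$ and put $z_i=(Z\omega_i)[b_i]$. Let $\nu\in\Omega$ be the unique form for which $\sum_i\zeta_i\,Z\omega_i+\nu$ has defect zero. Then, for every $b\in X(\F_p)$,
\[
\xi_Z(b)=2\Bigl(\sum_i\zeta_i\,Z\omega_i+\sum_iz_i\kappa_{b_i}+\nu\Bigr)[b].
\]
\end{proposition}

\begin{proof}
Tensoring $\cL_Z$ with pullbacks from the factors does not change $\xi_Z$. We may therefore embed $X$ in $J$ using $o$, and take $\cL_Z$ to be the restriction of $\cP_Z=(Z\times1)^*\cP$, where $\cP$ is the Poincar\'e bundle.

Let $\phi\colon J\to J$ be the Verschiebung. By (H1) it is \'etale, and it is bijective on $J(\F_p)$, where it acts as $p$. So $Y=\phi^{-1}(X)$ is an \'etale cover of $X$ with group $\ker\phi$, and each $b\in X(\F_p)$ has a unique lift $\tilde b\in Y(\F_p)$.

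Since $\phi$ is dual to Frobenius, $(\phi\times\phi)^*\cP_Z=\cP_Z^{\otimes p}$. This bundle has a connection $\nabla$ for which the $p$th powers of local sections of $\cP_Z$ are horizontal. For a geometric point $L$ of $J$, the restriction of $\nabla$ to $J\times\{L\}$ is the pullback of a unique connection $\nabla_{Z,L}$ on $\cP_Z|_{J\times\{\phi L\}}$, because $\phi^*$ is bijective on invariant differentials. By construction $\nabla_{Z,L}$ is additive in $L$ and equals $Z^*\nabla_{1,L}$. This has two consequences.
\begin{itemize}
\item[(a)] If $L\in J(\F_p)$, then $nL=0$, so $\nabla_{Z,L}$ restricts to $\nabla^0$ on $X$.
\item[(b)] If $\gamma\in\ker\phi$, then $\nabla_{1,\gamma}=d+\omega_\gamma$ for a regular form $\omega_\gamma$, and $\nabla_{Z,L+\gamma}=\nabla_{Z,L}+Z\omega_\gamma$.
\end{itemize}
The same holds in the second variable, since $\cP_Z$ is symmetric.

Restrict $\nabla$ to the diagonal of $Y\times Y$, and subtract the pullback of the connection $\nabla^0$ on $\cL_Z|_\Delta$. The difference is a regular differential $\xi$ on $Y$. Locally it is an $\F_p$-combination of logarithmic differentials, so $C\xi=\xi$. The derivative along the diagonal is the sum of the two partial derivatives. Hence (a) and (b) give
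\[
\xi[\tilde b]=\xi_Z(b),\qquad\gamma^*\xi=\xi+2Z\omega_\gamma.
\]

For $L\in Y$, apply $\nabla_{1,L}$ to the section $1$ of $\cO(\phi L-o)$, and let $\tilde\zeta_i(L)$ be the coefficient $w_0$ of the resulting form at $b_i$. When $\phi L$ is near $b_i$, with parameter $t'$, that form is $dt/(t-t')$ plus a regular form. So $\tilde\zeta_i$ is a rational function on $Y$ with polar part $-1/t$ above $b_i$ and no other poles. By (a), its constant term at $\tilde b$ is $\kappa_b[b_i]$. By (b), $\gamma^*\tilde\zeta_i=\tilde\zeta_i+\omega_\gamma[b_i]$. Thus $d\tilde\zeta_i$ descends to $X$, and it equals $\eta_i$ because it is killed by $C$. The expansion of $\tilde\zeta_i$ at $\tilde b$ is therefore \eqref{zeta}.

Since $\omega_\gamma=\sum_i\omega_\gamma[b_i]\,\omega_i$, the form $\xi/2-\sum_i\tilde\zeta_i\,Z\omega_i$ is invariant under $\ker\phi$ and descends to $X$. Its poles are simple, lie among the $b_i$, and have residues $z_i$, whose sum is $\operatorname{tr}Z=0$. So it equals $\sum_iz_i\kappa_{b_i}+\nu'$ for some $\nu'\in\Omega$. The forms $\xi$ and $\kappa_{b_i}$ have defect zero, which forces $\nu'=\nu$.
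\end{proof}

\section{Heegner divisors on $X_0^+(137)$}\label{heegner}

From now on $N=137$. Parametrize the quadric of Galbraith's canonical model \cite{Gal} by
\[
[\,1-2x-xy:x+y-2:2x-1:1-x\,].
\]
The curve becomes $F=0$ in $\mathbf P^1\times\mathbf P^1$, where
\[
F=(1-x)y^3+(x^3-x^2-2x+1)y^2+(2x^3-2x^2+1)y+x-x^2.
\]
His nine points are as follows. Here $P_d$ has discriminant $-d$, and $E$ is exceptional.
\[
\begin{array}{ccccccccc}
O&P_4&P_7&P_8&P_{11}&P_{16}&P_{19}&P_{28}&E\\\midrule
(\infty,\infty)&(-1,-1)&(\infty,0)&(1,\infty)&(1,0)&(1,1)&(0,0)&(\infty,-2)&(\frac32,\frac14)
\end{array}
\]
Put $\omega_0=dx/F_y$. Up to a common sign, $\omega_0,x\omega_0,y\omega_0,xy\omega_0$ correspond to the cusp forms
\[
-q^4+q^5+q^6+q^7+q^8,\quad q^3-q^4-q^5-q^6+2q^8,\quad-q^2+q^3+q^4+q^6-q^7+q^8,\quad q-q^2-q^3+q^6-3q^7,
\]
given modulo $q^9$. We write regular differentials as row vectors in this basis. The Hecke operators act on the right by
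\[
T=T_2=\begin{pmatrix}0&0&1&0\\1&-2&1&0\\1&0&0&-1\\0&1&-1&-1\end{pmatrix},\qquad
T_3=T^3+T^2-3T-2=\begin{pmatrix}-1&-1&-1&0\\-1&-1&0&1\\-2&2&-2&1\\-1&2&0&-1\end{pmatrix},
\]
and $T_5=1+3T-3T^2-2T^3$. The traces of $T_2,T_3,T_5$ are $-3,-5,-2$. The characteristic polynomial $T^4+3T^3-4T-1$ is irreducible modulo $2$, so $\T\otimes\Q$ is a field.

The equation $F=0$ defines $\cX$ over $\Z$. Indeed, by their leading coefficients the four forms are a $\Z$-basis of sections of the dualizing sheaf, which has no base points on an integral fibre. They map each fibre birationally onto its image, since $1/x$ is a parameter at $O$. The image lies in $F=0$ and has arithmetic genus at least $4$. So it is the whole curve of bidegree $(3,3)$, and the map is an isomorphism.

\begin{proposition}\label{classes}
Modulo torsion, the following classes are the indicated multiples of $[P_8]$.
\[
\begin{array}{ll@{\qquad}ll}
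\toprule
{[P_4]}&2-2T-2T^2&[P_{28}]&-2-T+T^2\\
{[P_7]}&1+T&[E]&3T+2T^2-T^3\\
{[P_{11}]}&-1-2T+T^2+T^3&D_1&-T^2\\
{[P_{16}]}&-1+2T-T^3&D_{T_2}&2+T-2T^2-T^3\\
{[P_{19}]}&1+T-T^2-T^3&D_{T_3}&-1-T+3T^2+T^3\\
\bottomrule
\end{array}
\]
\end{proposition}

\begin{proof}
For $d=4Nj-r^2>0$, consider the Heegner divisor on $X_0(N)$ of positive forms $[Na,b,c]$ with discriminant $-d$ and $b\equiv r\pmod{2N}$. Each point is weighted by the inverse order of its stabilizer in $\Gamma_0(N)/\{\pm1\}$. Let $H_d\in J(\Q)\otimes\Q$ be the class of its pushforward to $X$. Then $H_d=[P_d]$ for $d=7,8,11,19$, and
\[
H_4=\tfrac12[P_4],\qquad H_{16}=[P_{16}]+H_4,\qquad H_{28}=[P_{28}]+H_7.
\]
The Gross--Kohnen--Zagier theorem \cite{GKZ,Bor} says that $\sum H_{4Nj-r^2}\,e^{2\pi i(j\tau+rz)}$ is a Jacobi cusp form of weight $2$ and index $N$. The space of scalar forms of this type has dimension $g=4$ \cite{SZ}.

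For $k\in\Z^5$ with sum zero, let $\epsilon(k)$ be the sign of the permutation taking $(2,1,0,-1,-2)$ to $k$ modulo $5$, or $0$ if there is none. By Macdonald's identity for $A_4$, for $a\in\Z^5$ the series
\[
\sum_k\epsilon(k)\,e^{2\pi i(|k|^2\tau/10+(a\cdot k)z)}
\]
is a Jacobi form of weight $2$ and index $\frac12\sum_{i<l}(a_i-a_l)^2$ \cite{GSZ}. The index is $137$ for
\[
a=(5,2,0,-1,-5),\quad(4,3,1,-2,-5),\quad(5,2,1,-3,-4),\quad(5,3,-1,-2,-4).
\]
A vector $k$ contributing to the coefficient $(j,r)$ lies at squared distance $5d/274$ from the vector with entries $r(5a_i-1)/274$. For $d=0$ its entries are congruent modulo $5$, so the four forms are cuspidal. For $d\le32$ it is found by rounding. For $(j,r)=(2,0)$ it is a permutation of $(3,1,0,-1,-3)$, and for $(3,0)$ a permutation of $\pm(4,1,0,-2,-3)$. The coefficients of the four forms are:
\[
\begin{array}{c|rrrrrrrrrr}
d&4&7&8&11&16&19&28&32&8N&12N\\
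r&74&33&102&117&126&23&66&70&0&0\\\hline
e_1&0&-1&0&0&1&1&1&-1&4&2\\
e_2&-1&0&0&-1&1&1&1&0&4&6\\
e_3&0&0&0&-1&1&1&0&0&2&2\\
e_4&0&0&1&0&0&1&1&-1&-2&2
\end{array}
\]
The rows are independent, so the forms are a basis. Hence there are $e_1,\dots,e_4\in J(\Q)\otimes\Q$ such that each column expresses $H_d$ in terms of the $e_i$. In particular $e_4=[P_8]$. The Hecke relations $TH_8=H_{32}$, $TH_7=H_7+H_{28}$ and $TH_4=H_{16}$ give, in turn,
\[
e_1=(-1-T)e_4,\qquad e_2=(-1+T+T^2)e_4,\qquad e_3=(2+T-2T^2-T^3)e_4.
\]
This yields the classes $[P_d]$.

The divisor of $\omega_0$ is $K=3O+P_7+P_8+P_{28}$, and $D_1=-[K]$ by adjunction. The curve $x^2y-y^2-x+1=0$, of bidegree $(2,2)$, cuts out
\[
6O+P_4+P_7+2P_{11}+P_{16}+E\sim2K;
\]
at $O$ use $y=x^2-x^{-1}+\cdots$. This yields $[E]$.

Finally let $\ell\in\{2,3\}$. Then $D_{T_\ell}$ is the class of the fixed-point divisor of the correspondence $T_\ell$. Away from the cusp, a fixed point comes from an elliptic integral matrix of one of two kinds:
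\[
\begin{pmatrix}*&*\\N*&*\end{pmatrix}\text{ of determinant }\ell,\qquad
\begin{pmatrix}N*&*\\N*&N*\end{pmatrix}\text{ of determinant }\ell N.
\]
The second kind has trace zero, since $4\ell<N$. As $\ell$ and $\ell N$ are not squares, each matrix up to sign contributes a simple zero to the local equation on the upper half plane. Passing to the associated quadratic forms and dividing by the group generated by $\Gamma_0(N)$ and $w_N$, we get
\[
D_{T_\ell}=\sum_{h^2<4\ell}H_{4\ell-h^2}+\tfrac12H_{4\ell N},
\]
where $H_d=0$ if $-d$ is not a square modulo $4N$. Thus
\begin{align*}
D_{T_2}&=H_8+2H_7+2H_4+\tfrac12H_{8N}=e_3,\\
D_{T_3}&=2H_{11}+2H_8+\tfrac12H_{12N}=e_1+e_2-e_3+3e_4.\qedhere
\end{align*}
\end{proof}

\section{Results and data}\label{data}

We take $p=5$, and all tables below have entries in $\F_5$. There are $6-\operatorname{tr}T_5=8$ points in $X(\F_5)$. They are the reductions of $O$ and the seven $P_d$, and $E$ lies in the disk of $P_4$. At each of these eight points $P$ we use $t=x-x(P)$, or $t=1/x$ if $x(P)=\infty$. We use the trace-zero operators
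\[
Z=-3-4T_2\equiv T_2+2,\qquad Z'=-5-4T_3\equiv T_3\pmod5.
\]

\subsection{The local terms}

Take $(b_1,b_2,b_3,b_4)=(P_{19},P_{11},P_{16},P_4)$ and $o=P_8$. Solving $F=0$ gives the following coefficients of $t^0,\dots,t^6$. The last two columns list $w_0$ and $w_4$ for $\omega_0,x\omega_0,y\omega_0,xy\omega_0$.
\[
\begin{array}{c|llll}
&y&\omega_0/dt&w_0&w_4\\\hline
b_1&(0,-1,0,1,-1,2,2)&(1,2,-1,0,-2,-1,-2)&(1,0,0,0)&(-2,0,1,2)\\
b_2&(0,1,0,2,2,0,-1)&(1,0,-2,1,0,-1,2)&(1,1,0,0)&(0,1,-2,-2)\\
b_3&(1,-1,2,-1,-2,-1,1)&(-1,1,2,2,0,0,0)&(-1,-1,-1,-1)&(0,2,-2,1)\\
b_4&(-1,-2,-1,-1,-1,2,0)&(1,-1,1,-2,-2,1,-1)&(1,-1,-1,1)&(-2,0,0,0)
\end{array}
\]
The matrices $w_0$, $w_4$ and $w_4-w_0$ are invertible. So the $v_{b_i}$ form a basis, and (H1) holds. At the other four points we need only the following.
\[
\begin{array}{c|ll}
O&y=t^{-2}-t+\cdots&xy\omega_0=(1+t+\cdots)\,dt\\
P_8&y=-t^{-1}-2+\cdots&y\omega_0=(1+2t+\cdots)\,dt\\
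P_7&y=-2t+\cdots&x\omega_0=(2+\cdots)\,dt\\
P_{28}&y=-2+\cdots&x\omega_0=(-2+\cdots)\,dt
\end{array}
\]

The differentials of Section~\ref{strategy} are $\kappa_{P_8}=0$ and the following multiples of $\omega_0$. Each is verified by checking its poles and its coefficients $w_0,w_4$ at the $b_i$.
\begin{align*}
\kappa_{b_1}&:\ \frac{y^2+y+1}{x}-1-2y+xy,&
\eta_1&:\ \frac{y^2+y+1}{x^2}-\frac{y^2+3y+1}{x}-1-2x+y,\\
\kappa_{b_2}&:\ \frac{1-y}{x-1}+1-2x+y-2xy,&
\eta_2&:\ \frac{1-y}{(x-1)^2}-\frac{y^2+y-1}{x-1}+2+x-y+xy,\\
\kappa_{b_3}&:\ \frac{-y}{x-1}+1-x+y+xy,&
\eta_3&:\ \frac{-y}{(x-1)^2}-\frac{y^2+2y-1}{x-1}-2x-y-2xy,\\
\kappa_{b_4}&:\ \frac{2y^2-y-2}{x+1}-2-x+y+2xy,&
\eta_4&:\ \frac{2y^2-y-2}{(x+1)^2}-\frac{y^2-2}{x+1}-2y-xy,\\
\kappa_O&:\ y^2+2x-y+2xy,&
\kappa_{P_7}&:\ y^2-x^2(y+2)-2x+2y+xy,\\
\kappa_{P_{28}}&:\ y^2-x^2y+2+2x+xy.
\end{align*}
By \eqref{zeta}, the coefficients of $t^0,\dots,t^4$ in the $\zeta_i$ are as follows. At $b_i$ the series $\zeta_i$ also has the term $-1/t$.
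\[
\begin{array}{c|llll}
&\zeta_1&\zeta_2&\zeta_3&\zeta_4\\\hline
b_1&(0,-2,0,1,1)&(0,2,1,-1,2)&(-1,-1,0,-1,2)&(1,0,0,2,0)\\
b_2&(0,2,-2,-2,1)&(-2,0,2,1,1)&(1,1,1,0,2)&(-1,-2,-1,0,2)\\
b_3&(1,-1,-1,-1,1)&(-1,1,-1,2,0)&(1,0,1,-1,0)&(-1,-1,0,1,0)\\
b_4&(1,0,1,-2,2)&(1,-2,2,0,1)&(-2,-1,-1,1,-1)&(-1,0,2,1,1)
\end{array}
\]
The dual basis and its images are:
\[
\begin{array}{c|llll}
i&1&2&3&4\\\hline
\omega_i&(1,-1,1,-1)&(0,1,-1,0)&(0,0,2,2)&(0,0,2,-2)\\
Z\omega_i&(2,-1,-2,-2)&(0,0,-1,1)&(2,2,2,0)&(2,-2,1,1)\\
Z'\omega_i&(-1,0,2,1)&(1,2,2,0)&(-1,-2,1,0)&(-2,0,1,-1)
\end{array}
\]
Multiplying the series gives the defect of $\sum_i\zeta_i\,Z\omega_i$, and hence $\nu$; likewise for $Z'$.
\[
\begin{array}{c|lll}
&(z_i)&\text{defect}&\nu\\\hline
Z&(2,0,-1,-1)&(2,0,-1,-2)&(-2,2,0,1)\\
Z'&(-1,-2,2,1)&(1,0,-1,-2)&(-1,2,0,-2)
\end{array}
\]
Proposition~\ref{local} now gives the last column of the next table. From here on, a pair lists the values for $Z$ and $Z'$.
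\[
\begin{array}{c|lllll}
b&v_b&(\kappa_b[b_i])_i&(\kappa_{b_i}[b])_i&(\sum\zeta_i\,Z\omega_i)[b]&\xi(b)\\\hline
O&(0,0,0,1)&(0,2,1,2)&(2,-2,1,-1)&(-1,-2)&(-2,-2)\\
P_4&(1,-1,-1,1)&(1,1,-2,-1)&(1,-1,-1,-1)&(2,-2)&(1,2)\\
P_7&(0,2,0,0)&(0,1,1,1)&(0,1,-2,-2)&(0,0)&(1,2)\\
P_8&(0,0,1,1)&(0,0,0,0)&(2,1,0,-1)&(0,0)&(2,1)\\
P_{11}&(1,1,0,0)&(0,-2,1,-1)&(0,-2,-1,1)&(-1,-1)&(-2,1)\\
P_{16}&(-1,-1,-1,-1)&(1,-1,1,-1)&(-1,1,1,-2)&(-2,2)&(2,-1)\\
P_{19}&(1,0,0,0)&(0,0,-1,1)&(0,0,1,1)&(0,-2)&(2,0)\\
P_{28}&(0,-2,0,-1)&(2,-1,0,-2)&(-1,1,1,0)&(-2,0)&(0,-2)
\end{array}
\]

\subsection{The global terms}

Since $t(E)=5/2$, equation \eqref{lam} gives $\lambda([E]-[P_4])=\frac12v_{P_4}$. The Hecke matrices act on $V$ on the left. We have $T^2v_{P_4}=-2v_O$, and $v_O,Tv_O,T^2v_O,T^3v_O$ form a basis. So $v_{P_4}$ generates $V$ over $\T$, and $\lambda$ is surjective.

In particular $[E]-[P_4]$ has infinite order. By Proposition~\ref{classes}, so does the Heegner point $[P_7]$. The theorems of Gross--Zagier and Kolyvagin--Logachev \cite{GZ,KL} say that a newform quotient with a Heegner point of infinite order has rank equal to its dimension over the corresponding field, here $\Q(\sqrt{-7})$. Thus $J(\Q)$ has rank at most $4$, and (H2) holds.

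To find $\beta$, apply Lemma~\ref{beta} to the pair $E,P_4$, with $M=\cO(R-O)$ and $m=1$, for $R=P_8,P_7,P_{28},P_{16}$. Among these four sections and $O$, the coordinates show that $E$ meets only $O$, and $P_4$ meets only $P_{16}$. Both intersections lie above $2$ and have multiplicity one. Using $\log2\equiv10\pmod{25}$ we get:
\[
\begin{array}{c|rrrr}
R&P_8&P_7&P_{28}&P_{16}\\\hline
m(E)/m(P_4)\in\Q&1/2&1/2&1/2&1/4\\
(\kappa_R-\kappa_O)[P_4]&-2&-1&1&2\\
\beta([R])[P_4]&-2&2&0&0
\end{array}
\]
By Proposition~\ref{classes}, the form $\beta([P_8])$ takes the values $-2,-1,0,0$ on the basis $T^iv_{P_4}$, $0\le i\le3$. Hence $\beta([P_8])=(0,2,0,0)$. The same proposition then gives every $\beta([P_d])$, as well as
\[
\beta(D_Z)=(-1,1,2,-1),\qquad\beta(D_{Z'})=(-2,-2,0,-2),\qquad\alpha(v_O)=-T^2\beta([E]-[P_4])=(0,-1,2,2).
\]
The last value determines $\alpha$ by $\T$-linearity. We obtain the vectors $A=(A_Z,A_{Z'})$ and $B=(B_Z,B_{Z'})$ of Proposition~\ref{crit}.
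\[
\begin{array}{c|llllr}
P_0&\beta([P_0])&\alpha(v_{P_0})&A&B&\det(A,B)\\\hline
O&(0,0,0,0)&(0,-1,2,2)&(0,-1)&(-1,0)&-1\\
P_4&(0,1,0,-1)&(2,2,-2,1)&(2,2)&(-1,-1)&0\\
P_7&(2,-2,2,0)&(2,2,-1,-2)&(1,0)&(-1,2)&2\\
P_8&(0,2,0,0)&(-1,1,-2,-1)&(-2,0)&(0,2)&1\\
P_{11}&(0,1,2,2)&(-2,2,1,-1)&(-2,-1)&(-2,0)&-2\\
P_{16}&(-2,-2,1,1)&(-2,2,1,2)&(-2,2)&(2,-1)&-2\\
P_{19}&(-2,-2,1,-2)&(2,1,-1,0)&(-1,-1)&(-2,0)&-2\\
P_{28}&(1,-2,1,-2)&(-2,-1,-1,0)&(-1,0)&(0,-1)&1
\end{array}
\]
In the row of $P_4$ we have $B+\frac12A=0$, as the existence of $E$ requires. This relation was not used in the calculation, so it serves as a check.

\begin{proof}[Proof of Theorem~\ref{main}]
Every rational point lies in the disk of one of the eight points $P_0$ in the table. If $P_0\ne P_4$, then $A$ and $B$ are linearly independent. By Proposition~\ref{crit}, that disk has no second rational point.

In the disk of $P_4$, the proposition says that distinct rational points $P,Q$ satisfy $s(P)+s(Q)=\frac12$. We have $s(P_4)=0$ and $s(E)=\frac12$. A third rational point $P$ would satisfy both $s(P)=\frac12$ and $s(P)=0$, which is impossible.
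\end{proof}

\end{document}
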